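\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Span}{span}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\title[Binary matrix multiplication with errors]
{A sharp bounded-error form of the lower bound 21\\
for $3\times3$ matrix multiplication over $\mathbb F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
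\subjclass[2020]{Primary 68Q17; Secondary 15A69, 68W20}
\keywords{Matrix multiplication; bilinear complexity; tensor rank;
bias; randomized algorithms}
\begin{document}

\begin{abstract}
We prove that a bilinear algorithm over $\mathbb F_2$ which returns the
correct product for more than half of all pairs of $3\times3$ matrices
uses at least $21$ multiplications. Both $21$ and one half are best
possible. More precisely, the largest success probabilities attainable
with $22$, $21$, $20$, and $18$ multiplications are $3/4$, $5/8$, $1/2$,
and $11/32$. The same values hold for randomized algorithms on
worst-case inputs; in particular, the complexity with error $1/3$ is
exactly $22$. The proof combines certified rank bounds of
Rudich--Rousseau and Tomar with a structure theorem for binary trilinear
forms of bias greater than $11/32$. We also extend the split-flattening
bound to algorithms with commuting entries, obtaining the sharp bound
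$21$ over every field for a class that contains Rosowski's algorithm.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Laderman multiplied two $3\times3$ matrices with $23$
products~\cite{laderman}, and for over twenty years the best lower bound
was Bl\"aser's $19$~\cite{blaser}. Over the two-element field the gap
has now closed. After Wang's bound $20$~\cite{wang20}, Yang et
al.~\cite{yang} and Wang~\cite{wang21} proved that an exact bilinear
algorithm needs $21$ products. Rudich and Rousseau~\cite{rr} obtained
$22$, and Tomar~\cite{tomar} obtained $23$.

The number in the theorem of~\cite{yang,wang21} therefore cannot be
raised any further. Its hypothesis of exactness, however, can be
weakened. We determine precisely how far.

\begin{theorem}\label{thm:main}
Every bilinear algorithm over $\F$ that outputs $XY$ for more than half
of the pairs $(X,Y)$ of $3\times3$ matrices uses at least $21$ scalar
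multiplications. There is such an algorithm with $21$ multiplications,
and there is an algorithm with $20$ multiplications that is correct on
exactly half of the pairs.
\end{theorem}

Correctness here means that all nine output entries are right. Let
$p(r)$ be the largest fraction of input pairs on which a bilinear
algorithm with at most $r$ products is correct. Theorem~\ref{thm:main}
is part of the following description of this function.

\begin{theorem}\label{thm:values}
We have
\begin{equation}\label{eq:values}
 p(22)=\frac34,\qquad p(21)=\frac58,\qquad
 p(20)=\frac12,\qquad p(18)=\frac{11}{32},
\end{equation}
and $25/64\leq p(19)\leq7/16$.
\end{theorem}

In this notation the theorem of~\cite{yang,wang21} is $p(20)<1$, and
Tomar's theorem is $p(22)<1$. Corollary~\ref{cor:random} shows that
$p(r)$ is also the best success probability that a randomized algorithm
with $r$ products can guarantee on every input.

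\subsection{The error mechanism}
The difference between matrix multiplication and an algorithm is a
trilinear form $E$, and the success probability is its bias
\[
 \beta(E)=\Ex_{x,y,z}(-1)^{E(x,y,z)}.
\]
If $E$ has small tensor rank $R(E)$, a few more products repair the
algorithm, and the exact lower bound applies. Large bias does not
imply small rank, however. A form divisible by a linear form has bias
greater than $1/2$, whatever its rank.

We therefore use a second parameter. Let $h(E)$ be the least tensor
rank obtainable by restricting one argument of $E$ to a hyperplane.
The known bounds for the multiplication tensor and for its hyperplane
restrictions give, for an algorithm of length $r$,
\begin{equation}\label{eq:intro-transfer}
 R(E)\geq23-r,\qquad h(E)\geq21-r.
\end{equation}
For arbitrary binary trilinear forms we show that
\begin{equation}\label{eq:intro-structure}
\begin{aligned}
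 \beta(E)>1/2&\quad\Longrightarrow\quad R(E)\leq2\ \text{ or }\ h(E)=0,\\
 \beta(E)>7/16&\quad\Longrightarrow\quad R(E)\leq3\ \text{ or }\ h(E)=0,\\
 \beta(E)>11/32&\quad\Longrightarrow\quad R(E)\leq4\ \text{ or }\ h(E)\leq2.
\end{aligned}
\end{equation}
These conclusions contradict~\eqref{eq:intro-transfer} at lengths $20$,
$19$, and $18$, respectively. The matching algorithms come from deleting
products with shared factors in a $23$-term scheme and, at length $18$,
from the algorithm of Hopcroft and Kerr~\cite{hk}.

\subsection{Background and related methods}
The bounds behind~\eqref{eq:intro-transfer} are computer-assisted
theorems of Rudich and Rousseau~\cite{rr} and Tomar~\cite{tomar}, which
build on Wang's catalogue of quotients~\cite{wang20}. We use them as
stated in Section~\ref{sec:finite}. No new computer search is involved.

Bias is the quantity underlying the analytic rank of Gowers and
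Wolf~\cite{gw}; its relation to tensor rank is studied in~\cite{bhhkk}.
A trilinear form is also a cubic Reed--Muller codeword. The first line
of~\eqref{eq:intro-structure} is the trilinear case of the
classification of low-weight codewords by Kasami and Tokura~\cite{kt}.
Their sequel with Azumi~\cite{kta} treats bias greater than $3/8$,
which includes the range of the second line. The third line goes below
that threshold. We give direct proofs of all three.

The passage from uniform to worst-case inputs is the random masking of
Blum, Luby, and Rubinfeld~\cite{blr}. Karppa and Kaski~\cite{kk} study a
different probabilistic rank, which concerns agreement of individual
tensor coefficients rather than correctness of the output.

\subsection{Scope and outline}
We do not determine $p(19)$, or $p(r)$ for $r\leq17$. One may also ask
whether the bound $21$ survives when exactness is kept and bilinearity
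is dropped. It would then be sharp, by Rosowski's commutative
algorithm~\cite{rosowski}. We prove this only under an independence
hypothesis (Corollary~\ref{cor:commuting}).

Section~\ref{sec:preliminaries} introduces bias and sections of a
trilinear form, and Section~\ref{sec:finite}
proves~\eqref{eq:intro-transfer}. Section~\ref{sec:structure}
establishes~\eqref{eq:intro-structure}, and Section~\ref{sec:extremal}
completes the proofs of the main theorems.
Section~\ref{sec:consequences} treats randomized and commutative
algorithms. The appendix lists the $23$-term scheme.

\section{Tensor conventions and bias}\label{sec:preliminaries}

Let $V=M_3(\F)$, with rows and columns indexed by $0,1,2$, and put
$\langle A,X\rangle=\sum_{i,j}A_{ij}X_{ij}$. We regard the
multiplication tensor as the trilinear form
\[
 T(X,Y,Z)=\langle XY,Z\rangle=\tr(XYZ^T).
\]
The tensor rank $R(E)$ of a trilinear form $E$ is the least number of
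products of three linear forms, one in each argument, with sum $E$.
We write $\rank$ for the rank of a matrix or bilinear form.

\begin{definition}
A \emph{bilinear algorithm of length $r$} is an expression
\begin{equation}\label{eq:algorithm}
 S(X,Y)=\sum_{t=1}^r\langle A_t,X\rangle\langle B_t,Y\rangle C_t,
 \qquad A_t,B_t,C_t\in V,
\end{equation}
with zero terms allowed. Its \emph{error form} is
$E(X,Y,Z)=\langle XY+S(X,Y),Z\rangle$. Its \emph{success probability}
is $\Pr[S(X,Y)=XY]$, for independent uniform $X,Y\in V$.
\end{definition}

For a function $f$ from a finite set to $\F$, let
$\beta(f)=\Ex(-1)^f$. For a trilinear form $E(x,y,z)$ on
finite-dimensional $\F$-spaces, let $E_x$ be the bilinear form obtained
by fixing $x$.

\begin{lemma}[Bias formulas]\label{lem:bias}
\leavevmode
\begin{enumerate}
\item If $M(y,z)$ is bilinear of rank $k$, then $\beta(M)=2^{-k}$, and
$|\beta(M+\ell)|\leq2^{-k}$ for every affine function $\ell(y,z)$.
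\item If $E$ is trilinear, then
\begin{equation}\label{eq:bias}
 \beta(E)=\Pr_{x,y}[E(x,y,\cdot)=0]=\Ex_x\,2^{-\rank E_x}.
\end{equation}
\end{enumerate}
In particular, the success probability of an algorithm is the bias of
its error form.
\end{lemma}
\begin{proof}
In (i), the average over $z$ is zero unless $M(y,\cdot)$ equals the part
of $\ell$ linear in $z$. This happens for a fraction $0$ or $2^{-k}$ of
the vectors $y$. When $\ell=0$, the fraction is $2^{-k}$ and each such
$y$ contributes $+1$. In (ii), averaging over $z$ gives the first
equality, and (i) gives the second.
\end{proof}

\subsection{Formats and sections}
The linear forms in $x$ \emph{used} by $E$ are the elements of the span
of all $E(\cdot,y,z)$, and similarly for $y$ and $z$. The dimensions of
these three spans are the \emph{format} of $E$. In suitable coordinates,
$E$ is a polynomial in bases of these spans. Omitting the other
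variables changes neither its rank nor its bias. Each entry of the
format is at most $R(E)$.

Call $E$ \emph{divisible} if $E=\lambda M$, where $\lambda$ is a nonzero
linear form in one argument and $M$ is bilinear in the other two. We
include the zero form. Equivalently, some entry of the format is at most
one. If $\rank M=k$, then
\begin{equation}\label{eq:divisible}
 R(E)=k,\qquad \beta(E)=\frac12+2^{-k-1},
\end{equation}
and for $k\geq1$ the format is a permutation of $(1,k,k)$.

A \emph{section} of $E$ is its restriction to a hyperplane $\lambda=0$
in one argument. It is \emph{proper} if $E$ uses $\lambda$. A proper
section lowers the corresponding entry of the format and raises neither
of the others. Any other section is a copy of $E$, up to unused
variables. Put
\[
 h(E)=\min\{R(E'):E'\text{ is a section of }E\},\qquad h(0)=0.
\]
This number is also unaffected by unused variables, and $h(E)=0$
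exactly when $E$ is divisible.

We shall use two observations. First, every section $E'$ satisfies
\begin{equation}\label{eq:monotone}
 \beta(E')\geq\beta(E).
\end{equation}
Indeed, by symmetry we may take the section in $y$. Then
$\rank E'_x\leq\rank E_x$, and~\eqref{eq:bias} applies. Second, taking
$\lambda$ as a coordinate gives $E=E'+\lambda M$. Thus a form with a
divisible section is a sum of two divisible forms.

\section{The finite quotient bounds}\label{sec:finite}

The following results are the only lower bounds that we import.

\begin{theorem}[Rudich--Rousseau; Tomar]\label{thm:inputs}
Over $\F$:
\begin{enumerate}
\item $R(T)=23$.
\item For every nonzero $A\in V$, the restriction of $T$ to
$\langle A,X\rangle=0$ has tensor rank at least $21$.
\end{enumerate}
\end{theorem}

Part (i) is~\cite[Theorem~1.1]{tomar}. The restriction in (ii) is the
quotient of the first tensor factor by the span of $A$. For $A$ of
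matrix rank two or three, the bound belongs to the table of~\cite{rr};
it is recorded in~\cite[Section~2.3]{tomar}. For $A$ of rank one it
is~\cite[Theorem~3.1]{tomar}.

\begin{corollary}[Size of the error]\label{cor:transfer}
The error form $E$ of a bilinear algorithm of length $r$ satisfies
$R(E)\geq23-r$ and $h(E)\geq21-r$.
\end{corollary}
\begin{proof}
The form $T+E$ has rank at most $r$, so $23\leq r+R(E)$. Since
$T(X,Y,Z)=T(Y,Z^T,X^T)$, Theorem~\ref{thm:inputs}(ii) applies to a
hyperplane in any of the three arguments. Restricting $T=(T+E)+E$ to a
hyperplane that attains $h(E)$ gives $21\leq r+h(E)$.
\end{proof}

\section{From bias to the shape of the error}\label{sec:structure}

In this section $E$ is an arbitrary trilinear form over $\F$, written
without unused variables. Suppose that its $x$-space has dimension $d$
and that $E_x$ has rank one for exactly $n_1$ vectors $x$. Only $x=0$
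gives $E_x=0$, so~\eqref{eq:bias} implies
\begin{equation}\label{eq:count}
 \beta(E)\leq2^{-d}\Bigl(1+\frac{n_1}2+\frac{2^d-1-n_1}4\Bigr)
 =\frac14+\frac{n_1+3}{2^{d+2}}.
\end{equation}
When $d=2$, let $1\leq k_1\leq k_2\leq k_3$ be the ranks of $E_x$ at the
three nonzero vectors. Then
\begin{equation}\label{eq:pencil}
 \beta(E)=\frac{1+2^{-k_1}+2^{-k_2}+2^{-k_3}}4,\qquad h(E)\leq k_1.
\end{equation}

\subsection{Bias greater than \texorpdfstring{$7/16$}{7/16}}

\begin{proposition}[Four normal forms]\label{prop:normal}
If $\beta(E)>7/16$, then $E$ is divisible or, after linear changes of
variables and a permutation of its arguments, is one of the following.
\begin{center}
\begin{tabular}{clcc}
\toprule
Type & Form & Format & Bias\\
\midrule
$\mathsf D$ & $x_1y_2z_2+x_2y_1z_1$ & $(2,2,2)$ & $9/16$\\
$\mathsf W$ & $x_1(y_1z_2+y_2z_1)+x_2y_1z_1$ & $(2,2,2)$ & $1/2$\\
$\mathsf P$ & $x_1(y_1z_2+y_2z_3)+x_2y_1z_1$ & $(2,2,3)$ & $1/2$\\
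$\mathsf G$ & $x_1(y_2z_2+y_3z_3)+x_2y_1z_1$ & $(2,3,3)$ & $15/32$\\
\bottomrule
\end{tabular}
\end{center}
The first has rank two, and the others have rank at most three.
\end{proposition}
\begin{proof}
Suppose that all entries of the format are at least three.
By~\eqref{eq:count},
\[
 n_1>3\cdot2^{d-2}-3\geq2^{d-1}-1.
\]
The vectors $x$ with $\rank E_x=1$ are therefore too numerous to lie in
a hyperplane. Expanding $E$ in a basis of such vectors gives $R(E)=d$.
The same argument in $y$ and $z$ shows that the format is $(d,d,d)$.
In a decomposition of length $d$, each of the three lists of linear
forms is then independent. Hence $\beta(E)=(3/4)^d\leq27/64<7/16$, a
contradiction.

If $E$ is not divisible, we may thus assume $d=2$.
Equation~\eqref{eq:pencil} forces $k_1=1$ and $k_2\leq2$. Write
\[
 E=x_1M+x_2y_1z_1,\qquad \rank M=k_2,\qquad \rank(M+y_1z_1)=k_3.
\]
If $k_2=1$, then $M$ involves neither $y_1$ nor $z_1$ as a factor, since
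$E$ is not divisible. This is type $\mathsf D$.

If $k_2=2$, then $M$ uses a plane of forms in $y$ and a plane of forms
in $z$. If these planes contain neither $y_1$ nor $z_1$, we obtain
$\mathsf G$. If they contain exactly one of the two, we obtain
$\mathsf P$. If they contain both, then $M$ and $M+y_1z_1$ are invertible
$2\times2$ matrices in bases $y_1,y_2$ and $z_1,z_2$. Their determinants
differ by the coefficient of $y_2z_2$, which must therefore vanish.
So $M=y_1z_2+y_2z_1+\varepsilon y_1z_1$, and replacing $x_2$ by
$x_2+\varepsilon x_1$ gives $\mathsf W$. The biases follow
from~\eqref{eq:pencil}.
\end{proof}

\subsection{Bias greater than \texorpdfstring{$11/32$}{11/32}}

\begin{lemma}\label{lem:two}
If $E$ is a sum of two divisible forms and $h(E)\geq3$, then
$\beta(E)\leq11/32$.
\end{lemma}
\begin{proof}
If the two linear factors belong to the same argument, that argument has
dimension two. Then~\eqref{eq:pencil} gives $k_1\geq3$ and
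$\beta(E)\leq(1+3/8)/4=11/32$.

Otherwise we may write $E=\lambda(x)M(y,z)+\mu(z)N(x,y)$. The section
$\lambda=0$ is divisible and has rank at least three, so its bias is at
most $9/16$ by~\eqref{eq:divisible}. The section $\mu=0$ shows that the
restriction $M_0$ of $M$ to $\mu(z)=0$ has rank at least three. Now fix
$x$ with $\lambda(x)=1$, and let $z$ range over one coset of $\ker\mu$.
The resulting function is $M_0$ plus a linear form in $y$, and has bias
at most $1/8$ by Lemma~\ref{lem:bias}. Hence
$\beta(E)\leq(9/16+1/8)/2=11/32$.
\end{proof}

\begin{proposition}[Small rank or a small section]\label{prop:structure}
If $\beta(E)>11/32$, then $R(E)\leq4$ or $h(E)\leq2$.
\end{proposition}
\begin{proof}
Assume $h(E)\geq3$. By Lemma~\ref{lem:two}, $E$ is not a sum of two
divisible forms. In particular no section is divisible, and $d\geq3$.
Every section has rank at least three, so Proposition~\ref{prop:normal}
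bounds its bias by $1/2$.

\emph{Two sections of large bias.}
By~\eqref{eq:count}, some $E_x$ has rank one, say $E_x=b(y)c(z)$.
Choose coordinates $x=(a,x')$, $y=(b,y')$, $z=(c,z')$ in which this
vector is $(1,0)$. Then
\begin{equation}\label{eq:expansion}
 E=abc+E_0(x',y',z')+b\,M(x',z')+c\,N(x',y'),
\end{equation}
where any further term $\ell(x')bc$ has been absorbed into $a$. Let
$E_1=E_0+bM$ and $E_2=E_0+cN$ be the sections $c=0$ and $b=0$, and put
$\beta_i=\beta(E_i)$. Averaging over $a$ removes the inputs with
$b=c=1$. Inclusion--exclusion on the others gives
\begin{equation}\label{eq:three-biases}
 2\beta_1+2\beta_2-\beta_0=4\beta(E)>\frac{11}8.
\end{equation}
Since $\beta_1,\beta_2\leq1/2$, we have $\beta_0<5/8$. Also
$\beta_0\geq\beta_2$ by~\eqref{eq:monotone}, so
$2\beta_1>11/8-\beta_2\geq7/8$. Thus $\beta_1>7/16$, and likewise
$\beta_2>7/16$. Each of $E_1,E_2$ therefore has type $\mathsf W$,
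$\mathsf P$, or $\mathsf G$.

If $E_1$ does not use $b$, choose the coordinates $y'$ to include a
basis of the forms in $y$ that it does use. The
expansion~\eqref{eq:expansion} then has $M=0$, and
$R(E)\leq1+R(E_2)\leq4$. The same applies if $E_2$ does not use $c$.
We may therefore assume that $E_0$ is a proper section of both $E_1$
and $E_2$.

\emph{Exclusion of type $\mathsf G$.}
A proper section of $\mathsf G$ in its two-dimensional argument is
divisible. In either of its other arguments, say $y$, changes of basis
preserving $y_2z_2+y_3z_3$ reduce the hyperplane to $y_1=0$, $y_2=0$, or
$y_1=y_2$. These sections are respectively divisible, of type
$\mathsf D$, and of type $\mathsf P$.

Suppose that one of $E_1,E_2$ has type $\mathsf G$.
Then~\eqref{eq:three-biases} gives $\beta_0<9/16$. This excludes type
$\mathsf D$ and all divisible forms of rank at most three, so $E_0$ has
type $\mathsf P$. The formats of $E_1$ and $E_2$ are strictly larger
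than that of $E_0$, so both have type $\mathsf G$. The left side
of~\eqref{eq:three-biases} is then $15/8-1/2=11/8$, a contradiction.

Thus $E_1$ and $E_2$ have type $\mathsf W$ or $\mathsf P$. Two entries
of each format equal two. A divisible section would consequently have
rank at most two and bias at least $5/8$. Since $\beta_0<5/8$, the form
$E_0$ is not divisible. The formats of $E_0,E_1,E_2$ must now be
\[
 (2,2,2),\qquad(2,3,2),\qquad(2,2,3).
\]
In particular, $M$ and $N$ involve only forms already used by $E_0$.
Each of $x',y',z'$ therefore has two coordinates.

\emph{The remaining configuration.}
We have $\beta_1=\beta_2=1/2$. By~\eqref{eq:pencil}, there are nonzero
vectors $s,t$ in the $x'$-plane such that $(E_1)_s$ and $(E_2)_t$ have
rank one. Their restrictions $(E_0)_s$ and $(E_0)_t$ are nonzero, so
these have rank one too.

Suppose $s=t$, and write $(E_0)_s=y_1z_1$. Then
$M(s,\cdot)=\varepsilon z_1$ and $N(s,\cdot)=\delta y_1$ for some
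$\varepsilon,\delta\in\F$. At $x=(\varepsilon\delta,s)$ we obtain
\[
 E_x=(y_1+\varepsilon b)(z_1+\delta c).
\]
This vector and $(1,0)$ span a hyperplane of the three-dimensional
$x$-space on which $E$ has rank at most two. That contradicts
$h(E)\geq3$.

Hence $s,t$ form a basis, and in the dual coordinates
$E_0=x_1y_1z_1+x_2y_2z_2$. The rank-one conditions say that $M(s,\cdot)$
is a multiple of $z_1$ and that $N(t,\cdot)$ is a multiple of $y_2$.
Add multiples of $b$ to the $y_i$, and of $c$ to the $z_i$, to remove
the monomials $x_ibz_i$ and $x_iy_ic$. After absorbing the resulting
multiples of $bc$ into $a$, we have
\[
 E=x_1y_1z_1+x_2y_2z_2+\varepsilon x_2bz_1+\delta x_1y_2c+abc,
 \qquad \varepsilon,\delta\in\F.
\]
This has at most four terms unless $\varepsilon=\delta=1$. In that case,
\begin{align*}
 E={}&(x_1+x_2)(y_2+b)(z_1+c)+x_1(y_1+y_2+b)z_1\\
     &+x_2y_2(z_1+z_2+c)+(a+x_1+x_2)bc.
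\end{align*}
So $R(E)\leq4$ in every case.
\end{proof}

\section{Extremal algorithms and the main theorems}\label{sec:extremal}

\begin{proposition}[Attaining algorithms]\label{prop:attain}
There are bilinear algorithms of lengths $22$, $21$, $20$, $19$, and
$18$ with success probabilities $3/4$, $5/8$, $1/2$, $25/64$, and
$11/32$, respectively.
\end{proposition}
\begin{proof}
Put
\begin{gather*}
 a_1=X_{01}+X_{11}+X_{21},\quad a_2=X_{11},\quad
 a_3=X_{10},\quad a_4=X_{10}+X_{20},\\
 b_1=Y_{11},\quad b_2=Y_{10}+Y_{12},\quad b_3=Y_{01}.
\end{gather*}
These are seven independent uniform bits. In the exact scheme of
Appendix~\ref{app:witness}, products $8,16,23,6,10$ are, in this order,
\[
 a_1b_1,\qquad a_1b_2,\qquad a_2b_1,\qquad a_3b_3,\qquad a_4b_3.
\]
Their output matrices have codes $2,4,432,210,192$ and are linearly
independent. After some of these terms are deleted, the algorithm is
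therefore correct exactly when every deleted product vanishes. This
gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
\toprule
Length & Deleted terms & Success probability\\
\midrule
$22$ & $8$ & $\frac34$\\
$21$ & $8,16$ & $\frac12+\frac12\cdot\frac14=\frac58$\\
$20$ & $8,16,23$ & $\frac12\cdot\frac34+\frac12\cdot\frac14=\frac12$\\
$19$ & $8,16,6,10$ & $\frac58\cdot\frac58=\frac{25}{64}$\\
\bottomrule
\end{tabular}
\end{center}
The second and third rows are obtained by conditioning on $a_1$.

Hopcroft and Kerr~\cite{hk} multiply a $3\times2$ matrix by a $2\times3$
matrix with $15$ products, and permuting the tensor factors gives the
same length for a $2\times3$ matrix times a $3\times3$ matrix. Use this
to compute rows $1$ and $2$ of $XY$. With three more products, return
$X_{02}$ times row $2$ of $Y$ as row $0$. The answer is correct exactly
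when $X_{00}Y_{0k}+X_{01}Y_{1k}=0$ for $k=0,1,2$. This has probability
$\frac14+\frac34\cdot\frac18=\frac{11}{32}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:values}]
Proposition~\ref{prop:attain} gives the lower bounds on $p(r)$. For the
upper bounds, let $E$ be the error form of an algorithm of length $r$,
and apply Corollary~\ref{cor:transfer}.

By Proposition~\ref{prop:normal}, a form that is not divisible has bias
at most $9/16$. For $r=22$ and $r=21$ we have $R(E)\geq1$ and
$R(E)\geq2$, respectively. Together with~\eqref{eq:divisible}, this
gives $\beta(E)\leq3/4$ and $\beta(E)\leq5/8$.

For $r=20$ we have $h(E)\geq1$ and $R(E)\geq3$. Thus $E$ is neither
divisible nor of type $\mathsf D$, and $\beta(E)\leq1/2$. For $r=19$ the
bound $R(E)\geq4$ excludes the other three types as well, so
$\beta(E)\leq7/16$. For $r=18$ we have $R(E)\geq5$ and $h(E)\geq3$, and
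Proposition~\ref{prop:structure} gives $\beta(E)\leq11/32$.

This proves Theorem~\ref{thm:values}. Theorem~\ref{thm:main} is the
statement $p(20)=1/2<p(21)$.
\end{proof}

\section{Randomized algorithms and further results}\label{sec:consequences}

An \emph{affine algorithm} of length $r$ returns
\[
 \sum_{t=1}^r\bigl(\langle A_t,X\rangle+\alpha_t\bigr)
             \bigl(\langle B_t,Y\rangle+\gamma_t\bigr)C_t+L(X,Y),
\]
where $\alpha_t,\gamma_t\in\F$ and $L:V\oplus V\to V$ is affine. A
\emph{randomized algorithm} of length $r$ is a probability distribution
on such algorithms, independent of the input. As usual, only products
of two input-dependent quantities are charged.

\begin{corollary}[Worst-case inputs]\label{cor:random}
The largest success probability that a randomized algorithm of length
$r$ can guarantee on every input is $p(r)$. Consequently, the least
length permitting error probability at most $\varepsilon$ on every
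input is
\[
 \begin{cases}
 23,&0\leq\varepsilon<1/4,\\
 22,&1/4\leq\varepsilon<3/8,\\
 21,&3/8\leq\varepsilon<1/2,\\
 20,&1/2\leq\varepsilon<9/16,\\
 19,&39/64\leq\varepsilon<21/32.
 \end{cases}
\]
\end{corollary}
\begin{proof}
Let $F(X,Y)$ be the difference between $XY$ and the output of an affine
algorithm, and let $E$ be the error form of its bilinear part. For
fixed $Z$, the function $\langle F(X,Y),Z\rangle$ is $E(X,Y,Z)$ plus an
affine function. Lemma~\ref{lem:bias} gives
\[
 \Pr[F(X,Y)=0]=\Ex_{X,Y,Z}(-1)^{\langle F(X,Y),Z\rangle}
 \leq\beta(E)\leq p(r).
\]
Averaging over the distribution shows that a randomized algorithm
succeeds with probability at most $p(r)$ on some input.

Conversely, let $S$ attain $p(r)$. Choose independent uniform
$U,U'\in V$ and return
\[
 S(X+U,Y+U')+XU'+UY+UU'.
\]
For fixed $U,U'$ this is an affine algorithm of length $r$. It is
correct exactly when $S$ is correct on $(X+U,Y+U')$, which is a uniform
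pair for every $(X,Y)$. The list now follows from
Theorem~\ref{thm:values} and $p(23)=1$.
\end{proof}

\subsection{Exact algorithms with commuting entries}
We turn to the other hypothesis in the theorem of~\cite{yang}. This
subsection is independent of the preceding results. Let $K$ be any
field, and let $X,Y$ be $l\times n$ and $n\times m$ matrices of commuting
indeterminates. A \emph{quadratic algorithm} is a polynomial identity
\begin{equation}\label{eq:quadratic}
 XY=\sum_{t=1}^r f_tg_t\,C_t,\qquad 0\ne C_t\in K^{l\times m},
\end{equation}
where $f_t,g_t$ are linear forms in the entries of both matrices.

For bilinear $3\times3$ algorithms, the split flattening of~\cite{yang}
gives $\sum_t\rank C_t\geq27$. This is false for quadratic algorithms.
Applying the same splitting to the polarization
of~\eqref{eq:quadratic}, and using Sylvester's rank inequality, gives a
substitute. Let $r_j$ count the indices with $\rank C_t\geq j$, and let
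$d_j$ be the dimension of the span of the corresponding $2r_j$ forms
$f_t,g_t$.

\begin{proposition}[Polarized split bound]\label{prop:commuting}
Every quadratic algorithm satisfies
\[
 2r\geq n(lm+l+m-1)-\sum_{j\geq2}(2r_j-d_j).
\]
\end{proposition}
\begin{proof}
Extending scalars, assume that $K$ is infinite. Let $\mathcal X$ and
$\mathcal Y$ be the two input spaces and $W=\mathcal X\oplus\mathcal Y$.
For $w=(X,Y)$ and $w'=(X',Y')$, polarization gives
\begin{equation}\label{eq:polar}
 XY'+X'Y=\sum_t\bigl(f_t(w)g_t(w')+g_t(w)f_t(w')\bigr)C_t.
\end{equation}
Define a bilinear form on $(K^l\otimes W)\times(K^m\otimes W)$ by
\[
 \Psi(u\otimes w,v\otimes w')=u^TXY'v+u^TX'Yv.
\]
The first summand pairs $K^l\otimes\mathcal X$ with
$K^m\otimes\mathcal Y$ and has rank $n$. The second is a perfect pairing
of $K^l\otimes\mathcal Y$ with $K^m\otimes\mathcal X$. Hence
$\rank\Psi=n+lmn$.

Factor each $C_t$ into $\rank C_t$ matrices of rank one.
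Then~\eqref{eq:polar} expresses $\Psi$ as a sum of $2\sum_{j\geq1}r_j$
products of a left and a right functional. The left functionals span
\[
 \mathcal L=\sum_t\col(C_t)\otimes\Span(f_t,g_t),
\]
where $\col$ denotes column space. The right functionals span the
analogous space $\mathcal R$ formed from row spaces. Sylvester's
inequality gives
\begin{equation}\label{eq:sylvester}
 2\sum_{j\geq1}r_j\geq\dim\mathcal L+\dim\mathcal R-n-lmn.
\end{equation}

Let $d_j'$ and $d_j''$ be the dimensions of the spans obtained by
restricting the forms that define $d_j$ to $\mathcal X$ and to
$\mathcal Y$. Then $d_j'+d_j''\geq d_j$. Moreover $d_1'=ln$: if all
$f_t,g_t$ vanish on $(X,0)$, then~\eqref{eq:polar} gives $XY'=0$ for all
$Y'$, so $X=0$. Similarly $d_1''=mn$.

The space $\mathcal L$ contains every $\Psi(\cdot,v\otimes w')$, and so
contains the $lmn$-dimensional space of functionals vanishing on
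$K^l\otimes\mathcal X$. It remains to bound the dimension of its
restriction to $K^l\otimes\mathcal X$. Choose generic coordinates on
$K^l$, so that each $\col(C_t)$ projects isomorphically onto the first
$\rank C_t$ coordinates. If $\rank C_t\geq j$, then $\col(C_t)$ contains
a vector whose first nonzero coordinate is the $j$th. Filtering the
restricted space by the first nonzero coordinate, we find that its $j$th
quotient has dimension at least $d_j'$. The same reasoning applies to
$\mathcal R$, and thus
\[
 \dim\mathcal L\geq lmn+\sum_{j\geq1}d_j',\qquad
 \dim\mathcal R\geq lmn+\sum_{j\geq1}d_j''.
\]
Substitution in~\eqref{eq:sylvester}, with $r_1=r$, finishes the proof.
\end{proof}

\begin{corollary}\label{cor:commuting}
Consider a quadratic algorithm for $3\times3$ matrix multiplication over
any field. If the forms $f_t,g_t$ with $\rank C_t\geq2$ are linearly
independent, in particular if every $C_t$ has rank one, then $r\geq21$.
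This bound is attained.
\end{corollary}
\begin{proof}
The hypothesis gives $d_j=2r_j$ for $j\geq2$, so $2r\geq3\cdot14$.
For attainment we recall Rosowski's algorithm~\cite{rosowski}. For each
row $x$ of $X$, form the three products
$q_{ij}=q_{ji}=(x_i+Y_{ji})(x_j+Y_{ij})$, $i\ne j$. Then
\[
 (xY)_j=\sum_{i\ne j}(q_{ij}-Y_{ij}Y_{ji})
       +x_j\Bigl(Y_{jj}-\sum_{i\ne j}(x_i+Y_{ji})\Bigr).
\]
This uses six products per row and three products $Y_{ij}Y_{ji}$ common
to all rows. Each of the $21$ products enters either a single output
row or all rows identically, so its coefficient matrix has rank one.
\end{proof}

We have not been able to remove the independence hypothesis from
Corollary~\ref{cor:commuting}, even over $\F$.

\appendix
\section{The 23-term witness}\label{app:witness}

An integer below $512$ encodes the matrix whose $(i,j)$ entry is its
binary digit of weight $2^{3i+j}$. With this encoding, the triples below
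satisfy $S(X,Y)=XY$ in~\eqref{eq:algorithm}. The scheme comes from the
flip-cpd collection of Khoruzhii, Gel{\ss}, and Pokutta. We reproduce
the data, with the same numbering, from~\cite[Appendix~C]{yang}, where
the identity is verified in Lean.

\begin{center}
\begin{tabular}{rrrr@{\qquad}rrrr}
\toprule
$t$ & $A_t$ & $B_t$ & $C_t$ & $t$ & $A_t$ & $B_t$ & $C_t$\\
\midrule
1 & 400 & 304 & 418 & 13 & 284 & 264 & 12\\
2 & 260 & 193 & 10 & 14 & 9 & 67 & 66\\
3 & 73 & 7 & 64 & 15 & 256 & 432 & 130\\
4 & 393 & 12 & 68 & 16 & 146 & 40 & 4\\
5 & 292 & 448 & 8 & 17 & 448 & 4 & 320\\
6 & 8 & 2 & 210 & 18 & 7 & 8 & 5\\
7 & 265 & 72 & 65 & 19 & 32 & 128 & 24\\
8 & 146 & 16 & 2 & 20 & 384 & 52 & 288\\
9 & 269 & 65 & 3 & 21 & 268 & 9 & 9\\
10 & 72 & 2 & 192 & 22 & 56 & 256 & 40\\
11 & 392 & 260 & 36 & 23 & 16 & 16 & 432\\
12 & 144 & 288 & 390 & & & &\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
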